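\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\title{On limits of rational functions with prescribed critical values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\def\H{\mathbf{H}}
\def\C{\mathbf{C}}
\def\bC{\mathbf{\overline{C}}}
\def\cR{\mathcal{R}}
\def\sing{\mathrm{sing}}
\def\diam{\mathrm{diam}\,}
\def\inte{\mathrm{int}\,}
\def\gap{\par\vspace{.1in}\noindent}
\begin{document}
\maketitle
\begin{abstract}
We prove that every meromorphic function on a region of the Riemann sphere
is a locally uniform limit of rational functions whose critical values lie in
the closure of its set of singular values. For every closed set $S$, this gives
a complete description of the limits of rational functions with critical values
in $S$. In particular, we find all limits of Belyi functions. As corollaries,
we show that every univalent function in a half-plane is a limit of Hauptmoduln,
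and we approximate postsingularly finite maps by postcritically finite
rational functions.

2020 MSC class.: 30E10, 30D30, 30C62. Keywords: singular value, Belyi function,
Runge's theorem, Farey tessellation, map of finite type.
\end{abstract}

For a closed subset $S$ of the Riemann sphere $\bC$, let $\cR(S)$ be the class
of non-constant rational functions whose critical values all lie in $S$.
When $S=\{0,1,\infty\}$ these are the Belyi functions; up to a
linear-fractional change of the variable, there are only countably many of them.
We ask which functions are limits of functions from $\cR(S)$.

A meromorphic function $f$ will always be defined on an open set
$\Omega\subset\bC$, not necessarily connected, and will be non-constant on each
component. We write $\sing(f)$ for the set of its critical and asymptotic
values\footnote{An asymptotic value is a limit of $f$ along a curve which
eventually leaves every compact subset of $\Omega$. We use the standard fact
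that an open disk $B$ is disjoint from $\sing(f)$ if and only if $f$ maps each
component of $f^{-1}(B)$ homeomorphically onto $B$. The preimage may be empty.}.
We say that $f$ is a {\em limit} of functions $f_n$ if each compact subset of
$\Omega$ lies in the domain of $f_n$ for large $n$, and $f_n\to f$ uniformly on
it in the spherical metric. A limit of limits of functions from some class is
again a limit of functions from this class.

The simplest examples are
$$e^z=\lim\,(1+z/n)^n,\qquad \cos z=\lim\, T_{4n}(z/4n),$$
where $T_n$ are the Chebyshev polynomials. Here $S=\{0,\infty\}$ and
$S=\{1,-1,\infty\}$. At the other extreme, when $S=\bC$, every meromorphic
function is a limit, by Runge's theorem.

Our starting point is the recent paper of Eremenko \cite{E}, which grew out of
the examples in \cite{HZ,T}. He considers real meromorphic functions in the
plane with $\sing(f)\subset\{0,1,\infty\}$ whose zeros, $1$-points and poles are
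real. He describes them in terms of the Farey tessellation, and proves that they
are limits of Belyi functions with the same properties. Other approximation
results of this kind for functions in the plane can be found in \cite{N} and
\cite{MPR}. The plane is special because its conformal embedding in the sphere
is unique up to linear-fractional maps, so convergence of Riemann surfaces
spread over the sphere implies convergence of the normalized functions.
A simply connected surface of hyperbolic type has an infinite-dimensional family
of embeddings, and one has to find which of them occur as limits. For one
natural approximation of the infinite trivalent tree, the limit embedding was
identified in \cite{ILRS}.

For general regions, the closest results known to us are the following.
Bishop \cite{B1} proved that preimages of $[-1,1]$ under polynomials with
critical values $\pm1$ approximate all continua. Bishop and Rempe \cite{BR}
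constructed a function with three singular values on every open Riemann surface.
In these theorems the function is not prescribed. Bishop and Lazebnik \cite{BL}
approximate a prescribed function $f$ on a compact set $K$, with critical values
in any neighborhood of the polynomially convex hull of $f(K)$.

In this paper we answer the question for all $S$. We prove that
{\em a meromorphic function $f$ is a limit of functions from $\cR(S)$ whenever
$\sing(f)\subset S$} (Theorem 1). So Runge's theorem holds without creating any
new singular values. Conversely, every non-constant limit has a meromorphic
continuation with singular values in $S$ (Theorem 2). For finite $S$, the limits
are thus the maps of finite type in the sense of Epstein \cite{Ep} which are
defined on regions of the sphere and have singular values in $S$.

The proof consists of three deformations of $f$. The first makes the singular
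set finite, the second removes the asymptotic values, and the third closes the
surface. The plan of changing a map on a set of small area and then correcting
the conformal structure is that of Bishop \cite{B1,B2}.

\gap
{\bf 1. Deformations of small cost.}
\vspace{.1in}

By a {\em map} we mean a locally quasiregular map $g$ from an open set
$G\subset\bC$ to $\bC$, non-constant on each component. Its critical points are
the points where it is not locally injective, and $\sing(g)$ is defined as
before. Let $K_g\geq1$ be the dilatation of $g$, and $\sigma$ the spherical
area. The {\em cost} of $g$ is
$$E(g)=\int_G(K_g-1)\,d\sigma .$$
The function $K_g$ is allowed to be unbounded. The next lemma rests on the
well-known relation between the integral of the dilatation and the Dirichlet
integral of the inverse; see \cite{AIM}, which is also our reference for
quasiconformal maps.

\gap
{\bf Lemma 1.} {\em Let $f$ be meromorphic in $\Omega$. Suppose that for every
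compact $L\subset\Omega$ and every $\epsilon>0$ we have a map $g:G\to\bC$ with
\begin{equation}\label{def}
L\subset G,\qquad g=f\ \mbox{ on }L,\qquad E(g)<\epsilon .
\end{equation}
Then $f$ is a limit of meromorphic functions $g\circ\psi^{-1}$, where $g$ is one
of these maps, and $\psi$ is a homeomorphism of a union of components of $G$
onto an open subset of $\bC$.}
\vspace{.1in}

{\em Proof.} Let $\phi$ be a quasiconformal homeomorphism of $\bC$ fixing
$0,1,\infty$. We claim that $\phi$ tends uniformly to the identity as
$E(\phi)\to0$. Put $u=\phi^{-1}$. With derivatives measured in the spherical
metric, a change of the variable gives
$$\int|\overline\partial u|^2d\sigma=\int\frac{(K_\phi-1)^2}{4K_\phi}\,d\sigma
\leq\frac{E(\phi)}4,\qquad
\int\left(|\partial u|^2-|\overline\partial u|^2\right)d\sigma=\sigma(\bC).$$
So the Dirichlet integrals of $u$ are bounded. By the length--area argument,
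each point is the center of a disk of radius between $\delta$ and
$\sqrt\delta$ whose boundary has an image of length
$O((\log1/\delta)^{-1/2})$. The image of this disk contains at most one of
$0,1,\infty$, so it is small. Thus the maps $u$ are equicontinuous. Any limit of
them is holomorphic by Weyl's lemma, has degree one, and fixes three points.
This proves the claim.

Now let $g$ satisfy (\ref{def}). Exhaust $G$ by compact sets $G_k$, and let
$\phi_k$ be the normalized quasiconformal homeomorphism which has the Beltrami
coefficient of $g$ on $G_k$ and is conformal elsewhere. Then
$E(\phi_k)<\epsilon$, so all $\phi_k$ are within $\delta(\epsilon)$ of the
identity, where $\delta(\epsilon)\to0$ as $\epsilon\to0$. They are holomorphic
on $\inte G_k$ in the complex structure pulled back by $g$. For small
$\epsilon$, Montel's theorem gives a subsequence converging in $G$ to some
$\psi$. We discard the components of $G$ on which $\psi$ is constant; their
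diameters are at most $2\delta(\epsilon)$. On the rest of $G$, $\psi$ is
injective by Hurwitz's theorem, and $g\circ\psi^{-1}$ is meromorphic. When $L$
exhausts $\Omega$ and $\epsilon\to0$, the maps $\psi$ and $\psi^{-1}$ tend to
the identity on compact subsets of $\Omega$, so $g\circ\psi^{-1}\to f$. $\Box$
\vspace{.1in}

Passing from $g$ to $g\circ\psi^{-1}$ creates no new critical or asymptotic
values and does not change local degrees. If $G=\bC$, the result is rational.

In Lemmas 4, 5 and 6 we assume, after a linear-fractional change of the
variable, that $\Omega$ contains the closed disk $\{|z|\geq1\}\cup\{\infty\}$,
and we consider only compact sets $L$ which contain this disk. By enlarging $L$
we can make $\sigma(\Omega\backslash L)$ arbitrarily small. So the last
condition in (\ref{def}) can be replaced by
\begin{equation}\label{cost}
E(g)\leq C\sigma(\Omega\backslash L),\quad\mbox{with $C$ independent of $L$}.
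\end{equation}

\gap
{\bf 2. Farey half-planes and reduction to finitely many singular values.}
\vspace{.1in}

We are going to cut the Riemann surface of $f$ along small segments, and to
attach one half of the Farey tessellation to each cut. Let $\lambda$ be the
modular function in the upper half-plane $\H$. It is a universal covering of
$\C\backslash\{0,1\}$, and $\lambda(iy)$ decreases from $1$ to $0$ as $y$
increases from $0$ to $\infty$. Write
$$\log\frac z{1-z}=t+i\theta,\qquad\mbox{and put}\quad
\Lambda=\{z:0\leq\theta<\pi/8\}.$$
The {\em lens} $\Lambda$ consists of the interval $(0,1)$ and the region between
this interval and a circular arc in $\H$ which meets it at the angle $\pi/8$.

\gap
{\bf Lemma 2.} {\em There is a locally quasiconformal map
$\Phi:\Lambda\to\bC$ such that $\Phi(x)=x$ on $(0,1)$, $K_\Phi$ is integrable
over $\Lambda$, and for each closed disk $B$ disjoint from $\{0,1,-1\}$ all
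components of $\Phi^{-1}(B)$ are compact.}
\vspace{.1in}

{\em Proof.} The function $\mu=\lambda/(2-\lambda)$ is a universal covering of
$\bC\backslash\{0,1,-1\}$. Define $y(t)$ by $\mu(iy)/(1-\mu(iy))=e^t$, and put
$$\Phi(z)=\mu(\tau),\qquad \tau=iy(t)e^{-4i\theta}.$$
Then $\Phi(x)=x$ on $(0,1)$. The map $z\mapsto\tau$ is a sense-preserving
diffeomorphism of $\Lambda$ onto the quadrant $0<\arg\tau\leq\pi/2$. This
quadrant is closed in $\H$, which gives the last statement. We have
$\lambda(i/y)=1-\lambda(iy)$, and $\lambda(iy)=16e^{-\pi y}+\ldots$ is a power
series in $e^{-\pi y}$. Therefore $-y'(t)/y(t)$ is comparable to $1/(1+|t|)$.
So $K_\Phi\leq C(1+|t|)$, and this function has only logarithmic singularities
at $0$ and $1$. $\Box$
\vspace{.1in}

The endpoints of our cuts will not lie over $S$. The next lemma will be used to
correct this.

\gap
{\bf Lemma 3.} {\em Let $D$ be the unit disk, and $M\subset D$ a finite set
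whose points are at distance at least $\eta$ from each other and from
$\partial D$. Let $a,b,v$ be distinct points of $M$, and let
$2\leq|c|\leq\infty$. Then there is a $K(\eta)$-quasiregular map
$\chi:\bC\to\bC$, equal to the identity outside a compact subset of $D$, whose
only critical values are $a$ and $b$, and such that $\chi(v)=c$ and $\chi$ fixes
the other points of $M$.}
\vspace{.1in}

{\em Proof.} Let $\omega$ be a smooth function with compact support in $D$,
equal to $1$ for $|z|\leq1/2$. For small $\epsilon>0$, the map
$z+\epsilon\omega(z)/z$ is quasiregular of degree $2$, with critical values
$\pm2\sqrt\epsilon$. Post-compose it with a diffeomorphism supported in $D$
which sends these values to $a,b$. Under the resulting map, $c$ and all points
of $D$ have preimages in $D$. Now pre-compose with a diffeomorphism supported in
$D$ which sends $v$ to a preimage of $c$, and every other point of $M$ to a
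preimage of itself. This gives $\chi$.

For fixed $\eta$ the possible data $(M,a,b,v,c)$ form a compact set. A solution
for given data yields solutions for all nearby data, by conjugation with
diffeomorphisms which preserve $D$ and are $C^1$-close to the identity. So the
dilatation can be bounded in terms of $\eta$. $\Box$

\gap
{\bf Lemma 4.} {\em Let $S\neq\bC$ be a closed set with at least three points,
and $\sing(f)\subset S$. Then $f$ is a limit of meromorphic functions whose
singular sets are finite subsets of $S$.}
\vspace{.1in}

{\em Proof.} We may assume that $\infty\notin S$. All constants in this proof
are absolute.

1. {\em Grids.} Let $0<h<\diam S/100$. Call two points of $S$ equivalent if
they are joined by a finite chain of points of $S$ with steps at most $h$. There
are finitely many classes; they are compact, and their mutual distances exceed
$h$. Let $S_0$ be the union of the one-point classes, and $S_1,\ldots,S_m$ the
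other classes. For each $i\geq1$ fix a square grid with side
$$\ell_i=\min\{h,\diam S_i\}/1000 .$$
Let $N_i$ be the union of its closed squares at distance at most $4\ell_i$ from
$S_i$, and $V_i$ the set of its vertices at distance at most $10\ell_i$ from
$S_i$. Let $\Sigma_i$ be a maximal subset of $S_i$ with mutual distances at
least $\ell_i$. Put
$$N=\bigcup N_i,\quad W=\bC\backslash\inte N,\quad V=\bigcup V_i,\quad
\Sigma=S_0\cup\bigcup\Sigma_i .$$
Then $S\cap W=S_0$, and the distance from $\partial N_i$ to $S$ exceeds
$4\ell_i$.

2. {\em Maps which send $V$ into $\Sigma$.} Call $v\in V_i$ {\em near} if it is
within $\ell_i/8$ of a point of $\Sigma_i$, and {\em far} otherwise. The disks
of radius $\ell_i/4$ about the near vertices are disjoint. Let $\chi_0$ be a
quasiconformal homeomorphism with absolutely bounded dilatation, compactly
supported in these disks, which sends each near vertex into $\Sigma$. It fixes
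$S_0$ and the far vertices.

Let $M$ be the union of $\Sigma$ and the set of far vertices. Take a far vertex
$v\in V_i$ and write $\ell=\ell_i$. Choose $a\in\Sigma_i$ with
$|a-v|\leq11\ell$. The class $S_i$ is not contained in the disk
$|w-a|\leq\ell$, so there are points $s,s'\in S_i$, inside and outside this
disk respectively, with $|s-s'|\leq1000\ell$. Choose $b\in\Sigma_i$ with
$|b-s'|<\ell$. Then $b\neq a$ and $|a-b|\leq1002\ell$.

Consider the disk of radius $600\ell$ about $(a+b)/2$. Each of its points is
within $800\ell\leq0.8h$ of $a$ or $b$. So the points of $M$ which come from
other classes are at distance at least $0.1h$ from this disk, while those which
come from $S_i$ are $\ell/8$-separated. By the pigeonhole principle, there is a
concentric disk $D_v$ of radius between $550\ell$ and $600\ell$ such that $D_v$
and $M\cap D_v$ satisfy the conditions of Lemma 3 after rescaling, with an
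absolute $\eta$. This disk contains $a,b,v$. Choose $c\in\Sigma$ with
$|c-v|\geq10h$, and let $\chi_v$ be the map given by Lemma 3.

Only a bounded number of classes come within $3h$ of $v$. Each of them has a
bounded number of vertices within $3h$ of $v$, because either $\ell_j=h/1000$,
or $\diam V_j\leq1020\ell_j$. So each $D_v$ meets fewer than $J$ others, where
$J$ is an absolute constant, and we can divide these disks into $J$ families of
disjoint disks. For $1\leq j\leq J$ let $\chi_j$ be equal to $\chi_v$ on each
disk $D_v$ of the $j$-th family, and to the identity elsewhere. The critical
values of $\chi_j$ lie in $\Sigma$. It sends the vertices of the $j$-th family
into $\Sigma$, and fixes all other points of $M$. All maps
$\chi_0,\ldots,\chi_J$ are $K$-quasiregular with an absolute $K$.

3. {\em Cutting the surface.} Given $L$, choose compact subsets of $\Omega$
$$L=L_J\subset L_{J-1}\subset\ldots\subset L_0\subset L_{-1}\subset L_{-2},$$
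each in the interior of the next, so close to $L$ that
$L_{-2}\backslash L$ contains no critical points of $f$. Since $f$ is not
constant on any continuum, we can take $h$ so small that the following holds for
$-1\leq j\leq J$:
\begin{equation}\label{small}
\parbox{.82\textwidth}{if $B$ is a closed disk of radius at most $h$, then each
component of $f^{-1}(B)$ which meets $L_j$ lies in $\inte L_{j-1}$.}
\end{equation}
A {\em tile} is a component of the preimage of an open square of $N$ whose
closure meets $L_{-1}$. By (\ref{small}), the closures of the tiles lie in
$L_{-2}$, so there are finitely many tiles. Let $P$ be the union of $f^{-1}(W)$
and the closures of the tiles. This set is closed in $\Omega$, and
$L_{-1}\subset\inte P$.

Let $z\in\Omega\cap\partial P$. Then $f(z)\in N_i$ for some $i$. Let $B$ be the
open disk of radius $4\ell_i$ about $f(z)$, and $O$ the component of $f^{-1}(B)$
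which contains $z$. By (\ref{small}), $O\cap L=\emptyset$. We claim that
$f:O\to B$ is a conformal homeomorphism. If $f(z)\in\partial N$, this holds
because $B\cap S=\emptyset$. Otherwise $z$ is in the closure of a tile, so $O$
meets $L_{-1}$. Then $O\subset L_{-2}\backslash L$, and $f:O\to B$ is proper
and has no critical points.

It follows that $\Omega\cap\partial P$ is a locally finite union of lifts of
sides of the grids, with their endpoints. We call these open arcs
{\em free sides}. Each free side $e$ borders on exactly one lifted open square
which is disjoint from $P$. Let $A_e$ be the complex affine map which takes
$(0,1)$ onto $f(e)$, and the interior of $\Lambda$ into the image of this
square. Let $\Lambda_e$ be the lift of $A_e(\Lambda)$ which contains $e$. The
lenses $\Lambda_e$ are disjoint, and lie in $\Omega\backslash L$. On the open
set $G=\inte P\cup\bigcup\Lambda_e$ we define
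$$g=f\ \mbox{ on }\inte P,\qquad
g=A_e\circ\Phi\circ A_e^{-1}\circ f\ \mbox{ on }\Lambda_e .$$
The branches $f^{-1}:B\to O$ take their values in the unit disk. So Koebe's
distortion theorem and Lemma 2 give
$\int_{\Lambda_e}K_g\,d\sigma\leq C\sigma(\Lambda_e)$, and hence
\begin{equation}\label{lenses}
\int_{G\backslash L}K_g\,d\sigma\leq C\sigma(\Omega\backslash L).
\end{equation}

The critical points of $g$ outside $L$ lie in $f^{-1}(W)$, so their images are
in $S_0$. Let us show that the asymptotic values of $g$ lie in $V\cup S_0$. Let
$B$ be a small closed disk about a point $w\notin V\cup S_0$. The components of
$P\cap f^{-1}(B)$ are compact subsets of $G$. Indeed, either $B\subset\inte N$,
and then they lie in the union of the closed tiles, or $B\cap S=\emptyset$.
Since $A_e(\{0,1,-1\})\subset V$, the components of $\Lambda_e\cap g^{-1}(B)$
are compact too. A curve in $g^{-1}(B)$ can enter or leave $\Lambda_e$ only
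through the connected set $e\cap f^{-1}(B)$. So either it stays in one component
of some $\Lambda_e\cap g^{-1}(B)$, or it stays in one component of
$P\cap f^{-1}(B)$ with finitely many compact sets attached. Thus $w$ is not an
asymptotic value.

4. {\em Moving the singular values.} We compose $g$ with
$\chi_0,\ldots,\chi_J$, but only away from $L$. Put $g_{-1}=g$, and suppose that
$g_{j-1}$ is defined in $G$ and equals $f$ on $L_{j-1}$. For each disk $D$ used
in the definition of $\chi_j$, call a component of $g_{j-1}^{-1}(D)$
{\em exceptional} if it meets $L_j$. By (\ref{small}), there are finitely many
exceptional components, and their closures lie in $\inte L_{j-1}$. Put
$$g_j=g_{j-1}\ \mbox{ on the exceptional components},\qquad
g_j=\chi_j\circ g_{j-1}\ \mbox{ elsewhere}.$$
The two formulas agree near the boundaries of the exceptional components, and
$g_j=f$ on $L_j$.

Let $Z_j$ consist of the asymptotic values of $g_j$ and the images of its
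critical points outside $L$. The exceptional components are relatively compact
and contain no critical points outside $L$. Therefore
$Z_j\subset\chi_j(Z_{j-1})\cup\Sigma$. We showed that
$Z_{-1}\subset V\cup S_0$, so step 2 gives $Z_J\subset\Sigma$. In $L$ the map
$g_J$ has finitely many critical points. They are critical points of $f$, since
$g_J=f$ near $L$. Thus $\sing(g_J)$ is a finite subset of $S$. Finally
$K_{g_J}\leq K^{J+1}K_g$, so (\ref{lenses}) implies (\ref{cost}) for $g_J$, and
Lemma 1 applies. $\Box$

\gap
{\bf 3. Removing asymptotic values.}

\gap
{\bf Lemma 5.} {\em Let $S$ be a finite set with at least three points, and
$\sing(f)\subset S$. Then $f$ is a limit of meromorphic functions, each of which
has critical values in $S$, no asymptotic values, and bounded local degrees.}
\vspace{.1in}

{\em Proof.} Let $\rho$ be the hyperbolic metric of $Y=\bC\backslash S$. We pull
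it back to $X=f^{-1}(Y)$, which is a covering of $Y$. We will find a large
locally convex part of $X$ whose boundary has a collar of a fixed width, and
then change $f$ in this collar.

1. {\em The collar.} Fix a decomposition of $Y$ into ideal geodesic triangles,
and lift it to $X$ and to the universal covering $\H$. Fix disjoint horocyclic
neighborhoods of the punctures of $Y$, so small that each of the corresponding
horodisks in $\H$ meets only the edges which end at its base point. The rest of
$Y$ is compact. So there is $r\in(0,1)$, depending only on these choices in $Y$,
such that
\begin{equation}\label{horo}
\parbox{.82\textwidth}{each closed disk of radius $r$ in $\H$ which meets two
edges lies in one of the horodisks.}
\end{equation}

The set $L\cap X$ lies in the union of a compact subset of $X$ and small
punctured neighborhoods of finitely many points of $f^{-1}(S)$. So its
hyperbolic $3$-neighborhood is covered by finitely many closed triangles. Let
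$P$ be their union. It is a surface with geodesic boundary and finitely many
ends. An end is either a {\em cusp}, that is, a punctured disk, or a
{\em spike} between two asymptotic boundary edges.

Each component $\tilde P$ of the preimage of $P$ in $\H$ is convex. Place the
vertex of a spike at $\infty$. Then $\tilde P$ lies in the strip between two
vertical edges, and coincides with this strip in the horodisk at $\infty$.
There is one disk of hyperbolic radius $r$ tangent to both edges, and by
(\ref{horo}) it lies in the horodisk. Remove the part of the strip above the
upper semicircle of this disk. Doing this for all spikes, we obtain
$P_0\subset P$. The boundary of $P_0$ in $X$ consists of finitely many closed
curves. They are $C^1$ and piecewise smooth, with geodesic curvature $0$ or
$\coth r$.

In the universal covering, every boundary point $p$ of $P_0$ is touched from
inside by a disk of radius $r$. On a semicircle this is clear. Let $p$ be on an
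edge. If the open disk tangent at $p$ met another boundary edge of $\tilde P$,
then by (\ref{horo}) the two edges would bound a spike, and $p$ would have been
removed. So the disk lies in $\tilde P$. It avoids the removed parts, since a
disk of radius $r$ in a vertical strip cannot reach above the upper semicircle
of the inscribed one. Consequently the inner normals to $\partial P_0$ of any
fixed length less than $r$ are disjoint. Notice also that $\partial P_0$ and the
removed parts lie within distance $r$ of $\partial P$.

2. {\em A change of the metric.} For $\nu=4,8,16,\ldots$ let
$\pi_\nu:\H\to\bC$ be the regular branched covering with local degree $\nu$ over
$S$ and $1$ elsewhere. Let $\rho_\nu$ be the metric on $\bC$ to which the
hyperbolic metric descends. By the Schwarz lemma, $\rho_\nu$ increases with
$\nu$, and $\rho_\nu\leq\rho$. By the Gauss--Bonnet formula, the area of
$\rho_\nu$ tends to the area of $\rho$. So $\rho_\nu\to\rho$. As these metrics
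have curvature $-1$, elliptic estimates show that all derivatives converge on
compact subsets of $Y$.

Let $z(s,t)$ be the normal coordinates at $\partial P_0$ in the metric
$f^*\rho_\nu$; here $s$ is the arclength, and $t$ is the distance along the
normal, negative inside $P_0$. In these coordinates the metric is
\begin{equation}\label{fermi}
dt^2+(\cosh t+\kappa(s)\sinh t)^2ds^2,
\end{equation}
where $\kappa$ is the geodesic curvature. By step 1, we can fix $\nu$ so large
that $-1/2\leq\kappa\leq\coth(3r/4)$, and that the collar $-r/2\leq t\leq0$ is
embedded in $P_0$ and disjoint from $L$. For all $t\geq-r/2$, the factor
$\cosh t+\kappa\sinh t$ is then comparable to $e^t$, with constants depending
only on $r$.

3. {\em The deformation.} Take a local lift $\pi_\nu^{-1}(f(z(s,0)))$ of a
boundary curve, and let $\zeta(s,t)\in\H$ be the point at signed distance $t$ on
its normal geodesic. This is defined for all $t\geq-r/2$. The hyperbolic metric
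pulls back to (\ref{fermi}), so $\zeta$ is locally bi-Lipschitz. The point
$\pi_\nu(\zeta(s,t))$ does not depend on the lift, and for $t\leq0$ it equals
$f(z(s,t))$. In the collar we put
$$g(z(s,t))=\pi_\nu(\zeta(s,u(t))),\qquad
u(t)=-\frac r2+\log\frac r{2|t|},\qquad -\frac r2\leq t<0 .$$
On the rest of $P_0$ we put $g=f$. Each cusp of $P_0$ is a punctured
neighborhood of a point of $\bC$, at which $f$ is meromorphic or has a removable
singularity. Let $G$ be $\inte P_0$ with these points added. Then $g$ is defined
in $G\supset L$.

Since $u'(t)$ is comparable to $e^{u(t)}$, both coordinate directions in
(\ref{fermi}) are stretched by factors comparable to $e^{u(t)}$. So $K_g$ is
bounded in terms of $r$, and (\ref{cost}) holds. The critical values of $g$ lie
in $S$. Its critical points in the collar have local degree $\nu$, and there
are finitely many others.

The metric $g^*\rho_\nu$ on $G$ is complete, because $u(t)\to\infty$ as
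$t\to0$. Hence all smooth paths in $Y$ can be lifted, and $g$ is a covering over
$Y$. Let $B$ be a small disk about $w\in S$, and $O$ a component of
$g^{-1}(B\backslash\{w\})$. A radius of $B$ has finite $\rho_\nu$-length, so its
lift to $O$ ends at some $z\in G$. The local degree at $z$ is finite, so
$O\cup\{z\}$ is a disk mapped properly onto $B$. Thus $g$ has no asymptotic
values, and it remains to apply Lemma 1. $\Box$

\gap
{\bf 4. Closing the surface and the main result.}
\vspace{.1in}

We recall how a triangulation defines a map with three critical values
\cite{VS}. Let $\Delta$ be an equilateral triangle. Map one of the six
triangles of its barycentric subdivision conformally onto a half-plane, sending
the vertex of $\Delta$, the midpoint of the side and the center to
$0,1,\infty$. By reflection we obtain a meromorphic function $\beta$ on
$\Delta$. Each half of a side is mapped onto $[0,1]$ with the same
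parametrization. If an oriented surface is made of Euclidean triangles, we map
each of them onto $\Delta$ by a sense-preserving affine map and then apply
$\beta$. This gives a map with critical values in $\{0,1,\infty\}$, which we
call the {\em map of the triangulation}. It is holomorphic on equilateral
triangles, and its dilatation on any triangle is bounded in terms of the least
angle. The idea of passing from a given boundary to a fine equilateral lattice
through a thin layer of triangles is taken from \cite{BR}.

\gap
{\bf Lemma 6.} {\em Let $S$ be a finite set with $q\geq3$ points. Suppose that
$f$ has critical values in $S$, no asymptotic values, and local degrees at most
$d$. Then $f$ is a limit of functions from $\cR(S)$.}
\vspace{.1in}

{\em Proof.} We may assume that $\Omega\neq\bC$, that $0,1,\infty\in S$, and
that $S\cap(0,1)=\emptyset$. Let $\Pi$ be a regular polygon with unit sides and
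vertices $p_1,\ldots,p_q$. Fix a quasiconformal homeomorphism $\Psi$ of $\bC$
which sends these vertices to $S$, and maps $[p_1,p_2]$ onto $[0,1]$ with the
parametrization that $\beta$ has on a half of a side. This parametrization is a
diffeomorphism except for power singularities at the ends, so one can take for
$\Psi$ a composition of a diffeomorphism and two local radial stretchings. The
word ``uniformly'' will refer to constants depending only on $\Psi$, $q$ and
$d$.

1. {\em Making room.} The preimage of $\partial\Pi$ under $F=\Psi^{-1}\circ f$
divides $\Omega$ into a locally finite family of compact $q$-gons, at most $2d$
at each vertex. We identify each of them with $\Pi$, by means of $F$, or of $F$
followed by a fixed quasiconformal reflection in $\partial\Pi$. This gives a
piecewise flat metric on $\Omega$, uniformly quasiconformal to the spherical
one. Take finitely many of these polygons, including all those which touch a
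polygon meeting $L$. Glue them along their common sides into a compact bordered
surface $P$. The interior of $P$ is embedded in $\Omega$, and the polygons which
touch $\partial P$ do not meet $L$.

Attach the flat cylinders $\partial P\times[0,3]$ to $P$ along
$\partial P\times\{0\}$, and call the result $P^+$. There is a uniformly
quasiconformal homeomorphism $\alpha:P^+\to P$ which is the identity on the
polygons not touching $\partial P$. To obtain it, cut each polygon into $q$
kites by the segments from its center to the midpoints of its sides. The kites
at a boundary vertex $v$ form a disk $Z_v$, which meets $\partial P$ in an arc
$I_v$. Map $Z_v\cup(I_v\times[0,3])$ onto $Z_v$ by a piecewise linear
homeomorphism with the following boundary values. The arc $I_v\times\{3\}$ goes
to $I_v$. Each of the two segments from the center of a polygon to an end $x$ of
$I_v$, extended by $\{x\}\times[0,3]$, is mapped linearly onto the original
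segment. The rest of the boundary is fixed. These homeomorphisms fit together,
and there are at most $2d$ shapes of $Z_v$.

We define $g=f\circ\alpha^{-1}$ on $\alpha(P)$, so that $g=f$ on $L$. In the
next three steps we extend $g$ to the whole sphere. In steps 2 and 3 we work on
the cylinders, and transfer the result to $\Omega$ by $\alpha$.

2. {\em The first layer.} The cylinders $\partial P\times[0,1]$ consist of unit
squares, one over each side of $\partial P$. We label seven points on the
boundary of each square by vertices of $\Pi$. The lower corners are labeled by
their images under $F$, the upper corners by $p_1$, and the midpoint of the
upper side by $p_2$. The midpoint of a vertical side gets the first label
different from the labels of its two ends. So consecutive labels are distinct.

A polygon with distinct consecutive labels can be triangulated so that each
triangle has three distinct labels. Indeed, if only two labels occur, join all
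vertices to an interior point with a third label. Otherwise some three
consecutive labels are distinct; cut off the middle vertex by a diagonal, and
use induction. We do this in a regular heptagon, which we identify with the
square by a piecewise linear map, affine on the seven sides.

Map each edge affinely onto the segment between its labels. The boundary of each
triangle then goes onto the boundary of a non-degenerate Euclidean triangle.
Extend this boundary map to a quasiconformal map onto the inside or onto the
outside of that triangle, whichever preserves orientation. As all pieces
preserve orientation, the resulting map is locally injective across the edges,
including the edges of $\partial P$, where it agrees with $F$. After composition
with $\Psi$ we have an extension of $f$ from $P$ to
$P\cup(\partial P\times[0,1])$, with critical values in $S$. There are finitely
many labelings, so the extension is uniformly quasiregular. On the upper side of
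each square it agrees with $\beta$ on a side of $\Delta$.

3. {\em The second layer.} Let $n\geq1$ and $\delta=2^{-n}$. For
$0\leq k\leq n$, divide the circles at the height $1+(1-2^{-k})/(1-\delta)$ into
arcs of length $2^{-k}$, by repeated halving of the unit arcs. The band between
the levels $k$ and $k+1$ consists of rectangles of width $2^{-k}$ and of
comparable height. Cut each rectangle into three triangles by joining the
midpoint of its upper side to the lower corners. The map of this triangulation
extends our map to $\partial P\times[1,2]$, with dilatation bounded
independently of $n$.

4. {\em The rest of the sphere.} Let $\phi$ be a quasiconformal homeomorphism of
$\bC$ fixing $\infty$, such that $\phi\circ\alpha$ is conformal on
$\partial P\times(1,3)$, and the Beltrami coefficient of $\phi$ vanishes outside
$\alpha(\partial P\times(1,3))$. It is uniformly quasiconformal and does not
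depend on $n$. The set where $g$ is not yet defined is mapped by $\phi$ onto a
bounded open set $Q$, whose boundary
$\Gamma=\phi\circ\alpha(\partial P\times\{2\})$ consists of finitely many
disjoint analytic Jordan curves. The constants $C_1,C_2,C_3$ below may depend on
$P$, but not on $n$.

The vertices of the level $n$ give points on $\Gamma$, and the distances between
consecutive points lie between $\delta/C_1$ and $C_1\delta$, where $C_1\geq1$.
Add to them all vertices of an equilateral lattice with side $\delta$ in the
plane which are at distance at least $2C_1\delta$ from $\Gamma$. For large $n$
the resulting set is $\delta/C_1$-separated, and meets every open disk of radius
$C_2\delta$. Take its Delaunay triangulation, that is, a triangulation in which
the open circumscribed disks contain no vertices. The sides of the triangles are
at least $\delta/C_1$ and the circumradii are at most $C_2\delta$, so the angles
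are bounded from below independently of $n$. Outside the
$C_3\delta$-neighborhood of $\Gamma$ all triangles are equilateral.

The chord between two consecutive points of $\Gamma$ is an edge of this
triangulation, since the closed disk with this diameter contains no other
vertices. Replace each such chord by the corresponding arc of $\Gamma$. After
rescaling by $1/\delta$, the arc with its parametrization by $\phi\circ\alpha$
is $C^1$-close to the chord with its linear parametrization. So each curvilinear
triangle is mapped onto the straight one by a homeomorphism with dilatation
close to $1$ which matches the parametrizations of the sides. We obtain a
triangulation of $\overline Q$, and we define $g$ on $\phi^{-1}(Q)$ as $\phi$
followed by the map of this triangulation.

Now $g:\bC\to\bC$ is quasiregular, with critical values in $S$. On the
$\phi$-preimage of the $C_3\delta$-neighborhood of $\Gamma$, the dilatation of
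$g$ is bounded independently of $n$, and the area of this set tends to $0$.
Elsewhere $K_g$ is uniformly bounded, and equals $1$ almost everywhere outside
$\Omega\backslash L$. Therefore
$$E(g)\leq C\sigma(\Omega\backslash L)+o(1),\qquad n\to\infty,$$
where $C$ does not depend on $L$. Lemma 1 completes the proof. $\Box$
\vspace{.1in}

Together, the three deformations give the main result.

\gap
{\bf Theorem 1.} {\em Let $S\subset\bC$ be closed, and let $f$ be a meromorphic
function on an open set $\Omega\subset\bC$, with $\sing(f)\subset S$. Then there
are rational functions with all critical values in $S$ which converge to $f$
uniformly on compact subsets of $\Omega$.}
\vspace{.1in}

{\em Proof.} For $S=\bC$ this is Runge's theorem. If $S$ has at most two points,
we may assume that $S\subset\{0,\infty\}$. Each component of
$f^{-1}(\C\backslash\{0\})$ is then a covering of $\C\backslash\{0\}$, so it is
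the sphere with one or two punctures. Thus $f=m^k$ or $f=e^m$, where $m$ is
linear-fractional. In the first case $f\in\cR(S)$. In the second,
$S=\{0,\infty\}$ and $f=\lim(1+m/n)^n$.

In all other cases Lemma 4 reduces the statement to functions whose singular
values lie in a finite subset of $S$, and we can take this subset to have at
least three points. Then we apply Lemmas 5 and 6. $\Box$
\vspace{.1in}

The converse is much easier, and we obtain the promised description.

\gap
{\bf Theorem 2.} {\em Let $S\subset\bC$ be closed. For a non-constant
meromorphic function $f$ in a region $D$, the following are equivalent:
\gap
(i) $f$ is a limit of functions from $\cR(S)$;
\gap
(ii) $f$ is a limit of rational functions $R_n$ such that each neighborhood of
$S$ contains all critical values of $R_n$ for large $n$;
\gap
(iii) $f$ has a meromorphic continuation to a region $\Omega\supset D$ whose
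singular values lie in $S$.}
\vspace{.1in}

{\em Proof.} By Theorem 1, (iii) implies (i), and clearly (i) implies (ii).
Assume (ii). Let $\Omega$ be the largest region containing $D$ in which $R_n$
converge locally uniformly, and denote the limit again by $f$. Let $B$ be an
open disk whose closure is disjoint from $S$. In a component $O$ of $f^{-1}(B)$
choose a non-critical point $z_0$. For large $n$ there are univalent branches
$\varphi_n$ of $R_n^{-1}$ in $B$ which converge near $f(z_0)$ to the local
inverse of $f$ at $z_0$. Outside a small disk about $f(z_0)$ they omit a fixed
neighborhood of $z_0$. By the theorems of Montel and Vitali, they converge in
$B$ to a univalent function $\varphi$. Then $R_n\to\varphi^{-1}$ in
$\varphi(B)$, so $\varphi(B)\subset\Omega$. The set $\varphi(B)$ is open and
closed in $f^{-1}(B)$, so it equals $O$. Hence $B$ contains no singular values
of $f$. $\Box$
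\vspace{.1in}

Let $\Gamma(2)$ be the covering group of $\lambda$. By a {\em Hauptmodul} of a
subgroup $\Gamma\subset\Gamma(2)$ we mean a meromorphic function in $\H$ which
induces an injective map $\H/\Gamma\to\bC$. For subgroups of finite index this
is the classical notion.

\gap
{\bf Corollary 1.} {\em The non-constant limits of Hauptmoduln of subgroups of
finite index in $\Gamma(2)$ are exactly the Hauptmoduln of arbitrary subgroups.
In particular, every univalent function in $\H$ is such a limit.}
\vspace{.1in}

{\em Proof.} A function $u$ is a Hauptmodul exactly when $\lambda=f\circ u$,
where $f$ is meromorphic in a region and $\sing(f)\subset\{0,1,\infty\}$. The
index is finite exactly when $f$ is rational. Given $u$, take Belyi functions
$R_n\to f$, and solve $\lambda=R_n\circ u_n$ so that $u_n\to u$ near $i$. The
argument about $\varphi_n$ in the last proof extends this convergence along
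chains of disks to all of $\H$. Conversely, let $\lambda=R_n\circ u_n$ and
$u_n\to u$, where $u$ is not constant. Then $R_n$ converge in some disk to a
branch of $\lambda\circ u^{-1}$. Theorem 2 gives its continuation $f$, and by
the uniqueness theorem $u$ is a lift of $\lambda$ by $f$. $\Box$

\gap
{\bf Corollary 2.} {\em Let $f$ be meromorphic in a neighborhood of a compact
set $K$, and let $U$ be a neighborhood of $f(\partial K)$. Then $f$ is a uniform
limit on $K$ of rational functions whose critical values outside $U$ are images
of critical points of $f$ in $K$.}
\vspace{.1in}

{\em Proof.} Apply Theorem 1 to the restriction of $f$ to a small open
neighborhood $\Omega$ of $K$. Its critical points lie in $K$, and its asymptotic
values lie in the compact set $f(\partial\Omega)\subset U$. $\Box$

\gap
{\bf Remark.} The approximating functions in \cite{BL} have controlled poles and
critical points, and those in \cite{E} have real zeros, $1$-points and poles.
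Theorem 1 controls only the critical values. In particular, our construction
does not produce polynomials.

\gap
{\bf 5. Approximation by postcritically finite functions.}
\vspace{.1in}

A meromorphic function $f$ in a region $\Omega$ is {\em postsingularly finite}
if there is a finite set $Z\supset\sing(f)$ with $f(Z\cap\Omega)\subset Z$. For
$\Omega=\bC$ one says {\em postcritically finite}. Mukundan, Prochorov and
Reinke \cite{MPR} approximated postsingularly finite entire functions by
postcritically finite polynomials. Theorem 1 gives a rational analog for all
regions. As in \cite{MPR}, we use Thurston's pullback map; the contraction
argument is that of \cite{DH,Ep}.

\gap
{\bf Theorem 3.} {\em Every postsingularly finite meromorphic function in a
region $\Omega\subset\bC$ which is not a restriction of a rational function is a
limit of postcritically finite rational functions.}
\vspace{.1in}

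{\em Proof.} The covering $f$ over $\bC\backslash Z$ has infinite degree, since
otherwise its domain would be a finitely punctured sphere and $f$ would be
rational. Adding a point of $\bC\backslash\Omega$ and some preimages to $Z$, or a
finite periodic orbit in the case of an exponential function, we may assume that
$Z$ has at least three points. After a conjugation, $0,1,\infty\in Z$.

For each $p\in Z\backslash\overline\Omega$ take a small disk with $p$ on its
boundary, and define $f$ there as a universal covering of $\bC\backslash Z$. Let
$\Omega'$ be the union of $\Omega$ and these disks. By Theorem 1 there are
$R_n\in\cR(Z)$ with $R_n\to f$ in $\Omega'$.

For each $p\in Z$ there are points $p_n\to p$ with $R_n(p_n)\in Z$. For
$p\in\Omega$ this follows from Hurwitz's theorem. If it failed for
$p\in\partial\Omega'$, a subsequence of $R_n$ would omit $Z$ in a disk about
$p$. It would converge there to a continuation of $f$ omitting $Z$, and a
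segment ending on $\partial\Omega'$ would give an asymptotic value outside $Z$.
Composing $R_n$ with linear-fractional maps close to the identity, we may assume
that $p_n=p$ for $p=0,1,\infty$.

Let $Z^*=Z\backslash\{0,1,\infty\}$. If $Z^*$ is empty, we are done. Otherwise,
for small $t=(t_p)_{p\in Z^*}$ put $\theta_t(z)=z+\sum t_p\omega_p(z)$, where
$\omega_p$ is a smooth function with small support, equal to $1$ near $p$. Let
$\psi_{n,t}$ be the quasiconformal homeomorphism fixing $0,1,\infty$ for which
$$R_{n,t}=\theta_t\circ R_n\circ\psi_{n,t}^{-1}$$
is rational. The maps $\Theta_n(t)=(\psi_{n,t}(p_n)-p)_{p\in Z^*}$ are
holomorphic and uniformly bounded near $0$, and $\Theta_n(0)\to0$. Passing to a
subsequence, we have $\Theta_n\to\Theta$ with $\Theta(0)=0$. If $\Theta_n(t)=t$,
then the set $\theta_t(Z)$ contains the critical values of $R_{n,t}$ and is
mapped into itself. So it is enough to show that $1$ is not an eigenvalue of
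$\Theta'(0)$. Indeed, then $\Theta_n$ have fixed points $t_n\to0$, and
$R_{n,t_n}\to f$.

Identify covectors with integrable meromorphic quadratic differentials $q$ with
poles in $Z$, by means of their residues on $Z^*$. Let $q_n$ be the differential
obtained by moving the poles from $p$ to $p_n$ and keeping these residues; then
$q_n\to q$ in $L^1$. The transpose of $\Theta_n'(0)$ sends $q$ to the
push-forward $(R_n)_*q_n$, see \cite{DH}. If $1$ were an eigenvalue, there would
be $q\neq0$ with $(R_n)_*q_n\to q$, and then
$$\int_{\bC} q_n\frac{\overline{R_n^*q}}{|R_n^*q|}
=\int_{\bC}\big((R_n)_*q_n\big)\frac{\overline q}{|q|}\to\int_{\bC}|q| .$$
Since $R_n^*q\to f^*q$ in $\Omega$, this forces $f^*q/q>0$ almost everywhere in
$\Omega$. So this meromorphic function is constant, and
$\int_\Omega|f^*q|<\infty$. This is impossible for a covering of infinite
degree. $\Box$

\begin{thebibliography}{99}
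\bibitem{AIM} K. Astala, T. Iwaniec and G. Martin, Elliptic partial differential
equations and quasiconformal mappings in the plane, Princeton Univ. Press, 2009.
\bibitem{B1} C. Bishop, True trees are dense, Invent. Math. 197 (2014),
433--452.
\bibitem{B2} C. Bishop, Constructing entire functions by quasiconformal folding,
Acta Math. 214 (2015), 1--60.
\bibitem{BL} C. Bishop and K. Lazebnik, A geometric approach to polynomial and
rational approximation, Int. Math. Res. Not., 2024.
\bibitem{BR} C. Bishop and L. Rempe, Non-compact Riemann surfaces are
equilaterally triangulable, arXiv:2103.16702.
\bibitem{DH} A. Douady and J. Hubbard, A proof of Thurston's topological
characterization of rational functions, Acta Math. 171 (1993), 263--297.
\bibitem{Ep} A. Epstein, Towers of finite type complex analytic maps, Thesis,
City University of New York, 1993.
\bibitem{E} A. Eremenko, On a class of meromorphic functions with three singular
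values, arXiv:2610.40202.
\bibitem{HZ} Y. He and T. Zhang, A counterexample to Nevanlinna's century-old
half-plane problem, arXiv:2608.24829.
\bibitem{ILRS} O. Ivrii, P. Lin, S. Rohde and E. Sygal, Shapes of infinite
conformally balanced trees, preprint, 2023.
\bibitem{MPR} M. Mukundan, N. Prochorov and B. Reinke, Dynamical approximations
of postsingularly finite entire maps, preprint, 2023.
\bibitem{N} R. Nevanlinna, \"Uber Riemannsche Fl\"achen mit endlich vielen
Windungspunkten, Acta Math. 58 (1932), 295--373.
\bibitem{T} Q. Tang, B. Cui, W. He, T. Hu, Y. Li, K. Wang and Z. Yu, Three
omitted values and non-Blaschke point divisors in half-planes,
arXiv:2608.26062.
\bibitem{VS} V. Voevodsky and G. Shabat, Equilateral triangulations of Riemann
surfaces, and curves over algebraic number fields, Soviet Math. Dokl. 39 (1989),
38--41.
\end{thebibliography}
\end{document}
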